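# Exact late-time behavior and phase structure of the renormalized large-$N$ $\Phi^4$ model at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the renormalized evolution equations of the large-$N$ $\Phi^4$ model in $3+1$ dimensions, with the cutoff removed, for a homogeneous mean field and thermal fluctuations. Coupling, temperature and amplitude are arbitrary. The late-time behavior is decided by the roots of a conserved cubic polynomial. The initial velocity of the mean field has a critical value, suppressed by the Landau scale. Below it the solution is global but does not relax: the effective mass approaches an elliptic wave. At the critical value the solution relaxes. Above it, apart from exceptional values, it diverges in finite time. We obtain exact sum rules for the condensate and the mass, which correct the empirical ones of Baacke and Heitmann and change their phase boundary near the critical temperature. In the symmetric phase the root mean square of the field decays as $(\ln t/t)^{1/4}$.

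## 1. Introduction

The large-$N$ limit of the $O(N)$ model has served for fifty years as a test case for nonperturbative field theory [1–3]. In four dimensions it can be renormalized exactly, at the price of a tachyonic pole, the Landau ghost. Whether the model makes sense without a cutoff is still discussed [4]. Its real-time evolution has mostly been studied numerically, with momenta far below the ghost [5–7].

In the standard configuration one field component has a homogeneous expectation value $\phi(t)$, and the others fluctuate with a self-consistent mass $\mathcal M(t)$. Small initial amplitudes were found to leave a condensate $\phi_\infty$ and massless fluctuations. Large ones lead to a mass $\mathcal M_\infty$ and a slowly decaying field. Boyanovsky et al. [6,7] found empirical formulae for $\phi_\infty$ and $\mathcal M_\infty$ at zero temperature. Baacke and Heitmann [8] extended them heuristically to finite temperature, conjectured them to be exact, and used them to draw a phase diagram.

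The equations form an infinite version of an integrable oscillator system [9], and Salgado [10] constructed their conserved quantities, both bare and renormalized. The closest recent work is by Giachetti, Solfanelli and Defenu [11], on mass quenches on a lattice. They use the lattice analogue of our conserved function $Q$. They identify its negative zero with the late-time mass and trace persistent oscillations to an isolated separation variable above the band. The idea of reading late-time behavior from isolated roots is also known from BCS dynamics [12]. These works do not solve the initial value problem without a cutoff, and they do not prove convergence.

Here we do both for the equations of Ref. [8], allowing in addition an initial velocity $p=\dot\phi(0)$. The ghost cannot be ignored: no state with $p=0$ and a nonzero field relaxes. Relaxation is recovered at a tiny velocity $p_c$, and we determine the final state and the decay law of the field. All results are analytic. They concern the leading order in $1/N$, and the phenomena at the ghost scale lie outside the use of the model as an effective theory.

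In section 2 we state the equations. In section 3 we construct their solution and reduce it to the motion of one point in a cubic potential. Section 4 classifies the late-time behavior. Section 5 contains the sum rules and the phase boundary, and section 6 our conclusions. Three technical arguments are given in the appendices.

## 2. Formulation of the model

The Lagrangian is
$$\mathcal L=\tfrac12\partial_\mu\phi^i\partial^\mu\phi^i-\frac{\lambda}{4N}(\phi^i\phi^i-Nv^2)^2 ,$$
and one component has the expectation value $\sqrt N\phi(t)$. We write $x=k^2$ and $\omega=\sqrt{x+m_0^2}$, with $m_0>0$. At leading order the field and the mode functions obey
$$\ddot\phi+\mathcal M^2\phi=0,\qquad \ddot U_k+(x+\mathcal M^2)U_k=0,\qquad \mathcal M^2(t)=m_0^2+\mathcal V(t). \tag{2.1}$$
The initial values are $\phi(0)=\phi_0>0$, $\dot\phi(0)=p$, $U_k(0)=1$ and $\dot U_k(0)=-i\omega$.

With $n=1/(e^{\omega/T}-1)$ we define
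$$\sigma(x)=\frac{\sqrt x\,(1+2n)}{8\pi^2\omega},\qquad \Sigma_{-1}=\frac1{2\pi^2}\int_0^\infty\frac{k^2n\,dk}{\omega},\qquad \Sigma_{-3}=\frac1{4\pi^2}\int_0^\infty\frac{k^2n\,dk}{\omega^3}.$$
Let $m_1$ be the renormalization scale and $m_x=m_1e^{8\pi^2/\lambda}$. The couplings called $\lambda\mathcal C$ and $\lambda\mathcal C_T$ in Ref. [8] are
$$\frac1{\lambda_*}=\frac1{8\pi^2}\ln\frac{m_x}{m_0},\qquad \frac1{\lambda_T}=\frac1{\lambda_*}+\Sigma_{-3}.$$
The renormalized gap equation and self-consistency condition derived there read
$$\phi_0^2=v^2+\frac{m_0^2}{\lambda_*}+\frac{m_0^2}{16\pi^2}-\Sigma_{-1}, \tag{2.2}$$
$$\delta(t)\equiv\frac{\mathcal V}{\lambda_T}-\phi^2+\phi_0^2-\int_0^\infty\sigma\Big(|U_k|^2-1+\frac{\mathcal V}{2\omega^2}\Big)dx=0 . \tag{2.3}$$

By a solution on $[0,a]$ we mean a real function $\mathcal V\in H^1(0,a)$ with $\mathcal V(0)=0$ that satisfies (2.3). In this class the integral converges uniformly in $t$ (Appendix A). Sections 3 and 4 do not use (2.2) and hold for every real $1/\lambda_T$.

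All parameters of the fluctuations enter through the bubble function
$$D(z)=\frac2{\lambda_T}+\int_0^\infty\sigma(x)\Big(\frac1{x-z}-\frac1{\omega^2}\Big)dx . \tag{2.4}$$
It is a Herglotz function, that is, it maps the upper half plane into itself. On $x>0$ it has smooth boundary values with $\operatorname{Im}D=\pi\sigma$; boundary values are always taken from above. Since $\sigma\simeq\sigma_1\sqrt x$ at small $x$ and $\sigma=1/8\pi^2+O(1/x)$ at large $x$,
$$D=D(0)-\pi\sigma_1\sqrt{-z}+O(z)\quad(z\to0),\qquad D=-\frac{\ln(-z)}{8\pi^2}+O(1)\quad(z\to\infty), \tag{2.5}$$
uniformly in the cut plane.

The vacuum part of the integral is elementary. With $M=m_0\cos\vartheta$, and $\vartheta$ imaginary for $M>m_0$,
$$D(-M^2)=\frac2{\lambda_*}+\frac{1-\vartheta\cot\vartheta}{4\pi^2}+\frac1{2\pi^2}\int_0^\infty\frac{k^2n\,dk}{\omega\,(k^2+M^2)} . \tag{2.6}$$
If $\lambda_T>0$, the ghost is the zero $D(-m_0^2-m_L^2)=0$. For $m_0,T\ll m_x$ it lies at $m_L\simeq e\,m_x/2$.

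## 3. Solution of the renormalized equation of motion

### 3.1 The conserved function

For $z\notin[0,\infty)$ let
$$G(z,t)=D(z)-\frac{\phi^2(t)}z+\int_0^\infty\sigma\,\frac{|U_k(t)|^2-1}{x-z}\,dx . \tag{3.1}$$
This is again a Herglotz function of $z$. We also introduce
$$G_0=D-\frac{\phi_0^2}z,\qquad B_0=-\frac{\phi_0p}z,\qquad H_0=(z+m_0^2)D-\phi_0^2-\frac{p^2}z . \tag{3.2}$$
Let $c(z,t)$ and $s(z,t)$ solve $\ddot u+(z+\mathcal M^2)u=0$ with initial data $(1,0)$ and $(0,1)$. Let $S(z;t,t')$ be the solution with data $(0,1)$ at time $t'$.

Appendix A proves two relations for any real $\mathcal V\in H^1$ with $\mathcal V(0)=0$, whether or not it satisfies (2.3):
$$G=G_0c^2+2B_0cs+H_0s^2+J,\qquad J=-2\int_0^t\delta(t')\,\partial_{t'}S^2\,dt' , \tag{3.3}$$
$$G=G_0-\frac{\mathcal V D}{2z}+O(1/z)\qquad(z\to-\infty). \tag{3.4}$$
For a solution $J=0$. Constancy of the Wronskian of $c$ and $s$ then gives
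$$\tfrac12G\ddot G-\tfrac14\dot G^2+(z+\mathcal M^2)G^2=Q(z), \tag{3.5}$$
where
$$Q=G_0H_0-B_0^2=\Big(D-\frac{\phi_0^2}z\Big)\Big[(z+m_0^2)D-\phi_0^2\Big]-\frac{p^2D}z . \tag{3.6}$$

### 3.2 Existence and uniqueness

We use two results of inverse spectral theory. For real $q\in L^1(0,a)$, extended by zero, let $w_q(\kappa)$ be the logarithmic derivative at $t=0$ of the decaying solution of $-\ddot u+qu=-\kappa^2u$.

(i) (Simon [13], Theorems 1.4, 1.5, 2.1, 2.5.) For large $\kappa$,
$$w_q=-\kappa-\int_0^\infty A_q(\alpha)e^{-2\alpha\kappa}d\alpha .$$
The restrictions of $q$ and $A_q$ to any interval $[0,b]$ determine each other. The difference $A_q-q$ is continuous and vanishes at $0$. It is $C^2$ on $[0,a]$ if $q$ is continuous there.

(ii) (Remling [14].) A real $A\in L^1(0,a)$ equals $A_q$ on $(0,a)$ for some $q\in L^1(0,a)$ if and only if $1+\mathcal K_a$ is positive definite. Here $\mathcal K_a$ is the operator on $L^2(0,a)$ with kernel $-\frac12\int_{|t-t'|/2}^{(t+t')/2}A(\alpha)\,d\alpha$.

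Put $z=-m_0^2-\kappa^2$ and $q=-\mathcal V$. By (2.5) the roots of
$$G_0w^2-2B_0w+H_0=0 \tag{3.7}$$
are analytic for large $\operatorname{Re}\kappa$, with $w_\pm=\mp\kappa+O(|\kappa|^{-2})$. By the Paley–Wiener theorem,
$$w_+=-\kappa-\int_0^\infty A(\alpha)e^{-2\alpha\kappa}d\alpha ,$$
where $A$ is real, lies in $H^1_{\rm loc}$ and has $A(0)=0$. This function $A$ is fixed by the initial state.

We claim that $\mathcal V$ is a solution on $[0,a]$ if and only if $A_q=A$ there. For real $\kappa\to\infty$ we have
$$c+w_qs=O(e^{-\kappa t}),\qquad c+w_-s\sim e^{\kappa t},\qquad s\sim e^{\kappa t}/2\kappa .$$
Thus (3.3) gives
$$G-J=G_0(c+w_+s)(c+w_-s)=G_0\Big[O(1)+(w_+-w_q)\frac{e^{2\kappa t}}{2\kappa}(1+o(1))\Big]. \tag{3.8}$$

If $\delta=0$, then $J=0$, and $G/G_0\to1$ by (3.4). Hence $w_+-w_q=O(\kappa e^{-2\kappa a})$. Uniqueness of the Laplace transform ([13], Theorem A.2.2) gives $A_q=A$ on $[0,a]$.

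Conversely, let $A_q=A$ on $[0,a]$. Then (3.8) and (3.4) give $J=O(\ln|z|)$ as $z\to-\infty$. By its definition $J$ is entire in $z$, of order at most $1/2$, and tends to zero as $z\to+\infty$. The Phragmén–Lindelöf theorem, applied in both half planes, shows that $J$ is a polynomial, and so $J=0$. Differentiating this twice in $t$ gives a homogeneous Volterra equation of the second kind for $\delta$. Therefore $\delta=0$, which proves the claim.

The operator $1+\mathcal K_a$ is positive for small $a$. Let $t_*$ be the supremum of the $a$ for which it is positive. By (i) and (ii) there is exactly one $q$ on $[0,t_*)$ with $A_q=A$. It is continuous by (i), and then, again by (i), it lies in $H^1_{\rm loc}$ with $q(0)=0$.

If $t_*$ were finite and $q$ bounded, (ii) would give $1+\mathcal K_{t_*}>0$. Since $\mathcal K_a$ is compact and norm continuous in $a$, positivity would persist beyond $t_*$, a contradiction. We conclude:

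**There is a unique maximal solution on an interval $[0,t_*)$. If $\mathcal M^2$ is bounded there, then $t_*=\infty$.**

### 3.3 Reduction to a cubic polynomial

We use the phase of $G$ on the cut, as in the trace formulae of Ref. [15]. For $x>0$, Eq. (3.3) is a quadratic form in the real vector $(c,\omega s)$. Its matrix is $D(x)-\mathsf L(x)$, with
$$\mathsf L=\frac1x\begin{pmatrix}\phi_0^2&\phi_0p/\omega\\ \phi_0p/\omega&(p^2+x\phi_0^2)/\omega^2\end{pmatrix}.$$
Let $\ell_-\le\ell_+$ be the eigenvalues of $\mathsf L$. Then
$$Q=\omega^2(D-\ell_+)(D-\ell_-),\qquad G=|U_k|^2(D-\ell)\quad\text{with some }\ell\in[\ell_-,\ell_+].$$
Taking arguments in $(0,\pi)$, define
$$\eta(x,t)=1-\frac{\arg G}\pi,\qquad \eta_\pm(x)=1-\frac{\arg(D-\ell_\pm)}\pi,\qquad \bar\eta=\frac{\eta_++\eta_-}2 .$$
At all times $\eta$ lies between $\eta_+$ and $\eta_-$. Hence
$$0\le\eta\le2\bar\eta,\qquad |\eta-\bar\eta|\le\chi\equiv\tfrac12|\eta_+-\eta_-|,\qquad \Gamma\equiv\int_0^\infty\chi\,dx<\infty . \tag{3.9}$$
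The integral converges because $\ell_+-\ell_-=O(x^{-3/2})$, while $\operatorname{Im}D$ has a positive limit.

On the negative axis $G$ increases strictly from $-\infty$. Let $\mu(t)$ be its zero there, and put $\mu=0$ if there is none. Then $\mu$ is continuous, and $\mu_0\equiv\mu(0)<0$ does not depend on $p$. For $\lambda_T>0$ the point $\mu_0$ is the ghost, shifted by the mean field.

A Herglotz function is determined up to a positive factor by its phase on the real axis. Therefore
$$G=(z-\mu)\,P(z)\,e^{-h(z,t)},\qquad h=\int_0^\infty\frac{\eta-\bar\eta}{x-z}\,dx , \tag{3.10}$$
$$P(z)=-\frac {C_P}z\exp\Big[-\int_0^\infty\bar\eta\Big(\frac1{x-z}-\frac1{\omega^2}\Big)dx\Big]. \tag{3.11}$$
By (3.4), $G/D\to1$ as $z\to-\infty$. This fixes $C_P>0$ independently of $t$ and gives $zP/D\to1$.

We now show that
$$R(z)\equiv Q(z)/P^2(z)=(z-e_1)(z-e_2)(z-e_3) \tag{3.12}$$
is a real cubic polynomial.

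* On $x>0$ the functions $Q$ and $P^2$ are continuous, nonzero and have the same phase. So $R>0$ there, and $R$ is analytic for $z\ne0$ by reflection.
* The function $-1/P$ is Herglotz, so $|1/P|\le C(1+|z|^2)/|\operatorname{Im}z|$. Averaging the subharmonic function $\ln|R|$ over discs of radius $|z|/2$ bounds $R$ by a power of $|z|$ at $0$ and at $\infty$. Thus $R$ is a Laurent polynomial.
* As $z\to-\infty$ we have $Q\sim zD^2$, so $R\sim z^3$.
* As $x\to0$ we have $\ell_+\to\infty$ and $\eta_+\to0$, so $\limsup\bar\eta\le\frac12$. Hence $P\to\infty$ as $z\uparrow0$. Since $Q=O(1/z)$, $R$ has no pole.

The nonzero roots of $R$ are the zeros of the explicit function (3.6). Whether $0$ is a root depends on the sign of
$$\Delta=\phi_0^4-(m_0^2\phi_0^2+p^2)\,D(0). \tag{3.13}$$
Indeed, (2.5) and (3.6) give, with some $C>0$,
$$\frac{R(z)}z\,(zP)^2=zQ=\Delta+C\sqrt{-z}+O(z).$$
As $z\uparrow0$, the function $-zP$ decreases to a limit $\Pi\ge0$. Since $R>0$ on the positive axis, it follows that
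$$\begin{aligned}\Delta\ge0:&\quad R(0)=0,\quad R'(0)>0,\quad \Pi^2=\Delta/R'(0);\\ \Delta<0:&\quad R(0)>0,\quad \Pi=0 .\end{aligned} \tag{3.14}$$

The dynamics reduces to two relations. First, (3.4) and (3.6) give $Q/G^2=z+\mathcal M^2+o(1)$ as $z\to-\infty$. Expanding $Q/G^2=Re^{2h}/(z-\mu)^2$ in the same limit, we find
$$\mathcal M^2(t)=2\mu(t)-(e_1+e_2+e_3)-2\int_0^\infty(\eta-\bar\eta)\,dx . \tag{3.15}$$
The last term is at most $2\Gamma$ in modulus.

Second, evaluate (3.5) at $z=\mu<0$ and use $\dot\mu=-\dot G/\partial_zG$. This gives an equation of Dubrovin type,
$$\dot\mu^2=-4R(\mu)\,e^{2h(\mu,t)},\qquad |h(\mu,t)|\le\Gamma/|\mu| . \tag{3.16}$$
The sign of $\dot\mu(0)$ is opposite to that of $p$. The point $\mu$ stays in the component of $\{R\le0\}$ in which it starts, and it can turn only at a root. It cannot reach a multiple root $e$ in finite time, because $|\dot\mu|\le C|\mu-e|$ near such a root.

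## 4. Analysis of the late-time behavior

### 4.1 Bounded solutions

Suppose that $\mu$ is bounded below. By (3.15) $\mathcal M^2$ is bounded, so the solution is global. Appendix B shows that the fluctuations then dephase:
$$\int_0^\infty f(x)\,[\eta(x,t)-\bar\eta(x)]\,dx\to0\qquad\text{for every }f\in L^1 . \tag{4.1}$$
Together with (3.9) this implies $h(z,t)\to0$ for $z<0$, and
$$\mathcal M^2-2\mu+(e_1+e_2+e_3)\to0 . \tag{4.2}$$

For the field, (3.1) gives $\phi^2=\lim_{z\uparrow0}(-zG)$. By (3.10) and monotone convergence,
$$\phi^2=C_P|\mu|\,e^{-h(-m_0^2,t)}\exp\Big[-\int_0^\infty\eta\,\frac{m_0^2\,dx}{x\omega^2}\Big].$$
With $\bar\eta$ in place of $\eta$, the last factor is $\Pi/C_P$. If $\Pi>0$, the bound $\eta\le2\bar\eta$ lets us pass to the limit in the integral. If $\Pi=0$, the integral tends to infinity, by (4.1) and $\eta\ge0$. In both cases
$$\phi^2-\Pi\,|\mu|\to0 . \tag{4.3}$$

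It remains to find $\mu$. For real $z<\inf\mu$, the function $y=\sqrt{-G}$ is bounded above and away from zero. By (3.5) it obeys
$$\ddot y+(z+\mathcal M^2)y=Q/y^3 ,$$
so $\ddot y$ and $\dot y$ are bounded.

Every sequence $t_n\to\infty$ therefore has a subsequence along which $\mu(t_n+\cdot)$ converges locally uniformly to some function $\nu$. We may pass to the limit in the equation for $y$, for every such $z$. Hence $\nu$ is $C^2$ and
$$-\tfrac12(z-\nu)\ddot\nu-\tfrac14\dot\nu^2+(z+2\nu-e_1-e_2-e_3)(z-\nu)^2=R(z).$$
This is a polynomial identity in $z$. Its value and derivative at $z=\nu$ give
$$\dot\nu^2=-4R(\nu),\qquad \ddot\nu=-2R'(\nu). \tag{4.4}$$
**Every late-time limit of $\mu$ is a bounded solution of (4.4).** A constant limit must be a multiple root of $R$.

### 4.2 The critical velocity

Let $Q_0$ be $Q$ at $p=0$. At $z=\mu_0$ the first factor of $Q_0$ has a simple zero with positive slope, and the second equals $m_0^2\phi_0^2/\mu_0<0$. So for $p=0$ the cubic has negative slope at its root $\mu_0$. It follows that $\mu_0$ is the middle one of three distinct real roots.

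For general $p$ we have $Q=Q_0-p^2D/z$, and $D/z>0$ for $z\le\mu_0$. Define
$$p_c^2=\max_{z\le\mu_0}\frac{zQ_0(z)}{D(z)}>0 . \tag{4.5}$$
For $p\ne0$ we have $R(\mu_0)<0\le R(0)$. Counting sign changes gives three cases:

* For $|p|<p_c$, the roots satisfy $e_1<e_2\le\mu_0<e_3\le0$.
* For $|p|=p_c$, they satisfy $e_1=e_2<\mu_0<e_3\le0$.
* For $|p|>p_c$, $R$ is negative on $(-\infty,\mu_0]$.

### 4.3 The elliptic wave, $|p|<p_c$

Here $\mu$ stays in $[e_2,e_3]$, so the solution is global. The solutions of (4.4) in this interval are
$$\nu=e_3-(e_3-e_2)\operatorname{sn}^2(\Omega(t-t_0),k_*),\qquad \Omega^2=e_3-e_1,\qquad k_*^2=\frac{e_3-e_2}{e_3-e_1}.$$
By (4.2),
$$\boxed{\ \mathcal M^2(t)\simeq-e_3+(e_2-e_1)+2(e_3-e_2)\operatorname{cn}^2(\Omega(t-t_0),k_*)\ } \tag{4.6}$$
The sign $\simeq$ means that on windows $[t,t+\tau]$ of any fixed length the difference tends to zero uniformly as $t\to\infty$. The phase $t_0$ may depend on the window.

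If $\Delta\le0$, then $\phi\to0$ by (3.14) and (4.3). If $\Delta>0$, then $e_3=0$ and $\Pi^2=\Delta/e_1e_2$. Limits of $\phi$ are $C^1$ because $\ddot\phi$ is bounded, so (4.3) gives
$$\phi(t)\simeq(\Delta\,e_2/e_1)^{1/4}\operatorname{sn}(\Omega(t-t_0),k_*). \tag{4.7}$$

This case includes $p=0$. **For every initial state of Ref. [8] with $m_0,\phi_0>0$, the solution exists for all times, $\mathcal M^2$ has no limit, and the time average of $\phi$ is zero.**

### 4.4 Relaxation, $|p|=p_c$

Now $\mu$ stays in $(e_1,e_3]$, and the solution is again global. Once $\dot\mu<0$ inside this interval, it remains negative. So $\mu$ is eventually monotonic and has a limit, which must be the double root $e_1$. From (4.2), (4.3) and (3.14),
$$\boxed{\ \mathcal M^2(t)\to\mathcal M_\infty^2=-e_3,\qquad \phi^4(t)\to\phi_\infty^4=\max(\Delta,0)\ } \tag{4.8}$$

For $p=+p_c$ the point $\mu$ moves monotonically from $\mu_0$ to $e_1$. For $p=-p_c$ it first makes one excursion to $e_3$. The choice $p=p_c$ is a nonlinear analogue of Dirac's condition excluding runaway solutions for a radiating charge [16].

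### 4.5 Blow-up, $|p|>p_c$

Let $e_1>\mu_0$ be the smallest real root. Suppose that $\dot\mu<0$ at some time when $\mu<e_1$. By (3.16), $\mu$ then decreases to $-\infty$, with
$$\dot\mu=-2|\mu|^{3/2}\big(1+O(1/|\mu|)\big).$$
Integrating and using (3.15), we obtain $t_*<\infty$ and
$$\boxed{\ \mathcal M^2(t)=-\frac2{(t_*-t)^2}+O(1)\ } \tag{4.9}$$

For $p>p_c$ the supposition holds at $t=0$. For $p<-p_c$ it holds at some later time if $e_1$ is simple. Otherwise $\mu$ would be bounded, whereas (4.4) has no bounded solution in $(-\infty,e_1]$.

The only remaining possibility is that $p<-p_c$ and $e_1$ is a multiple root. Then $\mu$ increases to $e_1$ and (4.8) holds. This requires $p^2$ to be a critical value of the analytic function $zQ_0/D$, so it occurs for at most countably many $p$.

## 5. Sum rules and phase structure

We now take $\lambda_T>0$ and impose the gap equation (2.2). Following Ref. [8], we call the massless phase region II and the massive phase region III. Region I of that paper has no initial state with $m_0>0$ on the low-mass branch and is not considered.

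We first estimate the quantities that involve the ghost. For $z\le\mu_0$ we have $z+m_0^2<-m_L^2$ and $u\equiv zG_0\ge0$. Equation (3.6) becomes
$$z^2Q=(z+m_0^2)u^2+m_0^2\phi_0^2u-p^2(u+\phi_0^2).$$
Maximizing over $u$ gives
$$p_c\le\frac{m_0^2\phi_0}{2m_L}. \tag{5.1}$$

For $p=0$ the same formula gives $u(e_1)\le m_0^2\phi_0^2/m_L^2$, while $u(e_2)=0$. Between these points $-u'\ge|z|D'\ge1/12\pi^2$, as follows from $\sigma\ge\sqrt{x/(x+|z|)}/8\pi^2$. Hence
$$0<e_2-e_1\le\frac{12\pi^2m_0^2\phi_0^2}{m_L^2}\qquad(p=0). \tag{5.2}$$

For large $m_L$ the modulus $k_*$ is thus very close to 1. The wave (4.6) is a train of pulses of height at least $2m_L^2$. Between the pulses $\mathcal M^2$ returns to $-e_3$, up to the small amount (5.2).

The computations of Ref. [8] truncate the integral in (2.3) far below $m_x$. The truncated $D$ has a positive limit at $z=-\infty$ and no ghost zero. The mechanism that produces the pulses is therefore absent from those computations.

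### 5.1 Region II: $\Delta>0$

Here $e_3=0$, so the relaxing solutions become massless. Inserting (2.2) and (2.6) into (3.13), their condensate is
$$\boxed{\ \phi_\infty^4=\phi_0^2\Big[2v^2-2\Sigma_{-1}-\phi_0^2-\frac{m_0^2}{8\pi^2}-\frac{m_0^2}{2\pi^2}\int_0^\infty\frac{n\,dk}\omega\Big]-p_c^2D(0)\ } \tag{5.3}$$
By (5.1) the last term is of order $m_L^{-2}$.

For $p=0$ the field changes sign at each pulse. The fourth power of its amplitude is (5.3) without the last term, multiplied by $e_2/e_1$. This factor differs from 1 by at most $12\pi^2m_0^2\phi_0^2/m_L^4$.

The formula $\phi_\infty^4=\phi_0^2(2v^2-\phi_0^2)$ of Ref. [7] is the classical part of (5.3). The finite temperature formula of Ref. [8] can be rewritten with (2.2) as
$$\phi_\infty^4=\phi_0^2\Big[\phi_0^2-m_0^2\Big(1+\frac{\lambda_*}{16\pi^2}\Big)D(-m_0^2)\Big]. \tag{5.4}$$
The exact bracket is $\phi_0^2-m_0^2D(0)$. The two agree when $D$ is dominated by its constant term $2/\lambda_*$, which accounts for the accuracy of (5.4) at weak coupling. They differ already at $T=0$, by $m_0^2/8\pi^2$.

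### 5.2 Region III: $\Delta<0$

Here $\phi\to0$, and $-\mathcal M_\infty^2=e_3$ is the largest negative zero of $Q$. Equation (3.6) gives
$$\boxed{\ \mathcal M_\infty^2=m_0^2-\frac{\phi_0^2}{D(-\mathcal M_\infty^2)}+\frac{p_c^2}{\phi_0^2+\mathcal M_\infty^2D(-\mathcal M_\infty^2)}\ } \tag{5.5}$$
For $p=0$ the same equation without the last term determines $-e_3$ in (4.6). It has a unique root in $(0,m_0^2)$.

In our notation the sum rule of Ref. [8] is
$$\mathcal M_\infty^2=m_0^2\Big(1+\frac{\lambda_*}{16\pi^2}\Big)-\frac{\phi_0^2}{D(-m_0^2)} .$$
Apart from the factor multiplying $m_0^2$, it evaluates the bubble at the initial mass. The exact rule evaluates it at the final mass.

The rate of decay of the field can also be determined. Appendix C proves that for every global solution with $\Delta<0$ there are constants $C_1,C_2>0$ such that, for large $t$,
$$\boxed{\ C_1\Big(\frac{\ln t}t\Big)^{1/2}\le\frac1t\int_0^t\phi^2(t')\,dt'\le C_2\Big(\frac{\ln t}t\Big)^{1/2}\ } \tag{5.6}$$
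In Ref. [6] this slow decay was called anomalous relaxation and was described by non-universal exponents. For the equations studied here the asymptotic exponent of the root mean square is $1/4$, at every coupling, temperature and amplitude. The constants, and the time at which the law sets in, depend on the state.

### 5.3 The phase boundary

The boundary between the two regions is $\Delta=0$. For $p=0$ it has the parametric form
$$\phi_0^2=m_0^2D(0),\qquad v^2=\frac{m_0^2}{8\pi^2}\Big(\ln\frac{m_x}{m_0}+\frac32\Big)+\frac1{2\pi^2}\int_0^\infty\omega\,n\,dk . \tag{5.7}$$
At $p=p_c$ the value of $\Delta$ is lower by the small amount $p_c^2D(0)$.

As $m_0\to0$ the curve ends at $T_c=\sqrt{12}\,v$. The standard high temperature expansion [17] gives
$$\Sigma_{-1}=\frac{T^2}{12}-\frac{m_0T}{4\pi}-\frac{m_0^2}{8\pi^2}\Big(\ln\frac{m_0}{4\pi T}+\gamma_E-\frac12\Big)+O(m_0^4/T^2).$$
We also have $\frac1{2\pi^2}\int n\,dk/\omega=-2\,\partial\Sigma_{-1}/\partial m_0^2$. The terms linear in $m_0$ then cancel in the second equation of (5.7), leaving
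$$v^2-\frac{T^2}{12}=\frac{m_0^2}{8\pi^2}\Big(\ln\frac{m_x}{4\pi T}+\gamma_E+2\Big)+O(m_0^4/T^2).$$
The first equation gives $\phi_0^2\simeq Tm_0/4\pi$. For $T_c\ll m_x$ the boundary therefore reaches the critical point from below, with a square root law:
$$\phi_0^2\simeq T_c\left[\frac{v^2-T^2/12}{2\,\big(\ln(m_x/4\pi T_c)+\gamma_E+2\big)}\right]^{1/2}. \tag{5.8}$$

The empirical rule fails qualitatively here. For small $m_0$ one has $D(-m_0^2)\simeq T/8\pi m_0$, which is only half of $D(0)$. The boundary obtained from (5.4) and (2.2) therefore obeys $v^2-T^2/12\simeq-Tm_0/8\pi$. It leaves the critical point toward $T>T_c$ and predicts a condensate at temperatures slightly above $T_c$.

## 6. Conclusions and Outlook

For thermal initial states with a nonzero mean field, the late-time behavior of the renormalized large-$N$ equations is now classified. The ghost is a zero of the time dependent bubble function, and it moves like a particle in a cubic potential. If it is trapped, the mass oscillates forever. If it approaches the top of the barrier, the system relaxes. If it escapes, the solution ends in finite time.

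The two empirical relations of Refs. [6–8] have a common origin. One approximates the residue of $Q$ at the origin, and the other a zero of $Q$. This explains why they lead to a common phase boundary and why early-time data fix the late-time state. Their exact forms are (5.3) and (5.5).

We have not determined the phase $t_0$ of the elliptic wave or the rate at which (4.6) and (4.8) are approached. The decay law (5.6) is proved in the mean square, not pointwise. The method relies on homogeneity and on integrability at $N=\infty$, so it gives no information on spatial instabilities or on $1/N$ corrections.

## Appendix A. The fluctuation integral

Products of two solutions of $\ddot u+(z+\mathcal M^2)u=0$ are annihilated by
$$L_z=\partial_t^3+4(z+\mathcal M^2)\partial_t+2\dot{\mathcal V}.$$
The function $g=|U_k|^2-1$ and its first two derivatives vanish at $t=0$. Hence
$$g=\int_0^t\frac{1-\cos2\omega(t-t')}{4\omega^2}\big[-4\mathcal V\dot g-2\dot{\mathcal V}(1+g)\big]dt' .$$
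Gronwall's inequality gives $\dot g=O(\omega^{-1})$ and $g=O(\omega^{-2})$. Inserting these bounds,
$$g+\frac{\mathcal V}{2\omega^2}=\frac1{2\omega^2}\int_0^t\cos2\omega(t-t')\,\dot{\mathcal V}(t')\,dt'+O(\omega^{-3}),$$
uniformly on $[0,a]$. By the Cauchy–Schwarz inequality and Plancherel's theorem, the integral in (2.3) converges absolutely and uniformly.

Equation (3.4) now follows from
$$G-G_0=-\frac{\phi^2-\phi_0^2}z+\int_0^\infty\sigma\,\frac{g+\mathcal V/2\omega^2}{x-z}\,dx-\frac{\mathcal V}2\,\frac{D-2/\lambda_T}{z+m_0^2}.$$

To prove (3.3), cut off the integrals in $D$, $G$ and $\delta$ at $x=\Lambda$. Then
$$G_\Lambda=\frac2{\lambda_T}-\int_0^\Lambda\frac{\sigma\,dx}{\omega^2}-\frac{\phi^2}z+\int_0^\Lambda\frac{\sigma|U_k|^2}{x-z}\,dx .$$
We have $L_z|U_k|^2=4(z-x)\partial_t|U_k|^2$ and $L_z\phi^2=4z\,\partial_t\phi^2$. Therefore $L_zG_\Lambda=4\dot\delta_\Lambda$.

At $t=0$ the function $G_\Lambda$ and its first two derivatives agree with those of $G_0c^2+2B_0cs+H_0s^2$, with $D$ replaced by $D_\Lambda$. The retarded Green function of $L_z$ is $S^2/2$. So the difference of the two functions is $2\int_0^tS^2\dot\delta_\Lambda\,dt'$. Integrating by parts and letting $\Lambda\to\infty$ gives (3.3).

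## Appendix B. Dephasing

The argument adapts the value distribution method of Breimesser and Pearson [18]. Let $\mathcal M^2$ be bounded. The Herglotz functions $w_t=-c/s$ converge as $t\to\infty$ to the Weyl function $w$ of $-\partial_t^2-\mathcal M^2$ on the half line. By (3.3),
$$G=s^2F_z(w_t),\qquad F_z(y)=G_0y^2-2B_0y+H_0 .$$
For large negative $z$, $G$ is bounded in $t$ by (3.10), while $s\to\infty$. Hence $F_z(w)=0$, and by analytic continuation this holds throughout the upper half plane.

For $x>0$ and real $y$ we have $\operatorname{Im}F_x(y)=\pi\sigma(y^2+\omega^2)>0$. The phase of $F_x$ thus has no net change along the real line, and $F_x$ has one root in each half plane. The upper root is $w(x)$. Call the lower one $w_-(x)$.

Let $f$ be continuous on $\mathbb R\cup\{\infty\}$, with bounded harmonic extension $\tilde f$. The function $\tilde f(w_t(z))$ is the Poisson integral of $f(w_t(x))$, and it converges to $\tilde f(w(z))$. Poisson kernels span a dense subspace of $L^1$. Therefore $f(w_t(x))\to\tilde f(w(x))$ when tested against any $L^1$ function. By approximation with finite sums of products, the same holds for bounded $f$ that also depend continuously on $x$.

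We apply this to
$$f(x,y)=\arg F_x(y)=\arg G_0+\arg(y-w_-)-\arg(y-w^*),$$
for which $f(x,w_t(x))=\pi(1-\eta)$. The harmonic extension at $y=w$ is
$$\theta=\arg G_0+\arg(w-w_-)-\pi/2\in(0,\pi).$$
Since $G_0^2(w-w_-)^2=-4Q$, the angle $2\theta$ is the phase of $Q$ in $(0,2\pi)$. That phase is $2\pi(1-\bar\eta)$, which proves (4.1).

## Appendix C. Anomalous relaxation

Let $\Delta<0$ and let the solution be global. We write $\asymp$ for equality up to factors bounded above and below by positive constants. Put $u=c+(p/\phi_0)s$, so that $\phi=\phi_0u(0,t)$.

Let $\rho$ be the spectral measure of $-\partial_t^2-\mathcal M^2$ for the boundary condition satisfied by $u$. It is the measure in the Herglotz representation of $-1/Y$, where $Y=w-p/\phi_0$. Parseval's identity and the Cauchy–Schwarz inequality give the usual Christoffel formula
$$I(L)\equiv\int_0^Lu(0,t)^2dt=\max_F\frac{|F(0)|^2}{\int|F|^2d\rho},\qquad F(z)=\int_0^Lf(t)u(z,t)\,dt,\quad f\in L^2 . \tag{C.1}$$
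Fix any real $z_0$. By the transformation operator [19], these $F$ are exactly the even entire functions of $y=\sqrt{z-z_0}$ that have exponential type at most $L$ and are square integrable for real $y$. We must show that $I(L)\asymp\sqrt{L\ln L}$.

**The spectral density.** The equation $F_z(w)=0$ of Appendix B reads
$$\phi_0^2Y^2=z\big[D\,(w^2+z+m_0^2)-\phi_0^2\big]. \tag{C.2}$$
Near $z=0$ it gives
$$Y=\sqrt{bz}\,\big(1+O(|z|^{1/2})\big),\qquad b=-\Delta/\phi_0^4>0 .$$
For small $x>0$ the imaginary part of (C.2) gives $\operatorname{Im}Y\asymp\sqrt x\,\sigma\asymp x$.

On $(e_3,0)$ we have $Q>0$ and $\operatorname{Im}w=\sqrt Q/G_0>0$. On $(0,\infty)$ the function $w$ is continuous with $\operatorname{Im}w>0$, and $w=i\omega+o(1)$ at infinity. So $\rho$ is absolutely continuous on $[e_3/2,\infty)$, with density $\operatorname{Im}Y/\pi|Y|^2$, and
$$\rho'(x)\asymp|x|^{-1/2}\quad(e_3/2\le x<0),\qquad \rho'(x)\asymp(1+x)^{-1/2}\quad(x>0). \tag{C.3}$$
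In particular $\int d\rho/(1+|x|)<\infty$.

**Upper bound.** Take $z_0=e_3/2$ and normalize $\int|F|^2d\rho=1$. For complex $y$, a function of type $L$ obeys
$$|F|^2\le\frac L\pi\,e^{2L|\operatorname{Im}y|}\int|F|^2dy .$$
Thus the interval $|y|<1/2L$ carries at most a fraction $1/\pi$ of $\int|F|^2dy$. By (C.3) the rest is $O(L)$. Since $|\operatorname{Im}y|\le\beta|z|$ with $\beta=|z_0|^{-1/2}$, we obtain
$$|F(z)|\le CLe^{\beta L|z|}.$$

Now let $g(\zeta)=F(-\zeta^2)e^{-2\beta L\zeta^2}$. It satisfies
$$|g(\xi+i\xi')|\le CL\,e^{-\beta L\xi^2+3\beta L\xi'^2}.$$
This bound and the first relation in (C.3) give $\int|g(\xi)|^2d\xi\le C$. Shifting the contour bounds the Fourier transform by
$$|\hat g(\tau)|\le C\sqrt L\,e^{-\tau^2/12\beta L}.$$
Split the Fourier inversion integral at $|\tau|=\tau_0=\sqrt{24\beta L\ln L}$. The outer part tends to zero, and the inner part is $O(\sqrt{\tau_0})$ by the Cauchy–Schwarz inequality. Hence $|F(0)|^2=|g(0)|^2\le C\sqrt{L\ln L}$.

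**Lower bound.** Take $z_0$ strictly below the spectrum. Put $y_0=\sqrt{-z_0}$ and $r=\ln L/4L$, and choose
$$F=j(y-y_0)+j(-y-y_0),\qquad j(\xi)=\frac{\sin\big(L\sqrt{\xi(\xi-r)}\big)}{L\sqrt{\xi(\xi-r)}} .$$
This function is admissible, and its value at $z=0$ is $1+O(1/L)$.

The second term contributes $O(L^{-2})$ to $\int|F|^2d\rho$. So does the first term outside a fixed neighborhood of $\xi=0$. Inside that neighborhood we use (C.3):

* For $\xi<0$, $j^2\le\min(1,1/L^2r|\xi|)$. The contribution is $O((L^2r)^{-1/2})$.
* For $0<\xi<2r$, $j^2\le e^{Lr}=L^{1/4}$. The contribution is $O(rL^{1/4})$.
* For $\xi>2r$, $j^2\le2/L^2\xi^2$. The contribution is $O(1/L^2r)$.

The first of these dominates, so $\int|F|^2d\rho\le C/\sqrt{L\ln L}$. With (C.1) this completes the proof of (5.6).
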